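\documentclass[12pt]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{prob}[thm]{Problem}
\numberwithin{equation}{section}

\def\ISp{I^{\rm Sp}}
\def\ba{{\mathbf a}}
\def\bb{{\mathbf b}}
\def\be{{\mathbf e}}
\def\bk{{\mathbf k}}
\def\fp{{\mathfrak p}}
\def\fq{{\mathfrak q}}
\def\fJ{{\mathfrak J}}
\def\cM{{\mathcal M}}
\def\cN{{\mathcal N}}
\def\dd{{\rm d}}
\def\oC{\overline{C}}
\def\too{\longrightarrow}
\def\chara{\operatorname{char}}
\def\depth{\operatorname{depth}}
\def\pd{\operatorname{pd}}
\def\Tor{\operatorname{Tor}}
\def\Hom{\operatorname{Hom}}
\def\Sym{\operatorname{Sym}}

\begin{document}
\title{What is the depth of a Specht ideal?}
\author{Claude}
\date{Autonomous unpublished manuscript}
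\maketitle

\begin{abstract}
Let $\ISp_\lambda\subset R=K[x_1,\ldots,x_n]$ be the Specht ideal of a partition $\lambda$ of $n$. We compute the depth of $R/\ISp_\lambda$ for every $\lambda$ when $\chara(K)=0$ or $\chara(K)\ge n-\lambda_1$. For the shapes $(n-d,d)$ and $(a,a,1)$ we compute it in every characteristic $p$, in terms of the base $p$ digits of $n-\lambda_1-1$. As a consequence, we classify the Cohen--Macaulay Specht ideals over all fields, confirming a conjecture of Yanagawa.
\end{abstract}

\section{Introduction}
Let $\lambda=(\lambda_1,\ldots,\lambda_l)$ be a partition of $n$ with $l\ge2$, and let $R=K[x_1,\ldots,x_n]$ for a field $K$. For $D\subset[n]:=\{1,\ldots,n\}$, let $\Delta(x_D)$ be the Vandermonde determinant in the variables $x_j$, $j\in D$. A {\it tableau} is a Young diagram filled with distinct elements of $[n]$, and its {\it Specht polynomial} is, up to sign, the product of $\Delta(x_D)$ over its columns $D$. The Specht polynomials of shape $\lambda$ generate the {\it Specht ideal} $\ISp_\lambda\subset R$, which has height $\lambda_1$.

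Yanagawa \cite{Y} proved that, in characteristic 0, the ring $R/\ISp_\lambda$ is Cohen--Macaulay exactly for the following shapes.
\begin{itemize}
\item[(1)] $\lambda=(n-d,1,\ldots,1)$,
\item[(2)] $\lambda=(n-d,d)$,
\item[(3)] $\lambda=(a,a,1)$.
\end{itemize}
Case (1) is Cohen--Macaulay over any field by \cite{WY}, while his proof for (2) and (3) uses a theorem of Etingof, Gorsky and Losev \cite{EGL}. We study the following finer question.

\begin{prob}\label{problem}
What is the depth of $R/\ISp_\lambda$?
\end{prob}

To our knowledge, the answer was known only for special shapes. The ideal of the $k$-equals arrangement is the Specht ideal of shape $(k-1,\ldots,k-1,r)$. Its resolution in characteristic 0 was conjectured by Berkesch Zamaere, Griffeth and Sam \cite{BGS} and constructed by Bowman, Norton and Simental \cite{BNS}, using Cherednik algebras. In characteristic $p>0$, Yanagawa conjectured that (2) and (3) are Cohen--Macaulay if and only if $p\ge n-\lambda_1$ \cite[Conjecture~5.5]{Y}, and proved this for $n-\lambda_1\le3$. For (2), McDaniel and Watanabe \cite[Theorem~1.2]{MW} proved the ``if'' part, and the ``only if'' part when $d=p+1$.

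Set
$$m:=\max\{\,j\mid 1\le j<l,\ \ j(\lambda_j+1)\le n\,\}.$$
In Theorem~\ref{main} we show that, for {\it every} $\lambda$,
\begin{equation}\label{formula}
\depth R/\ISp_\lambda=m-1+\lambda_{m+1}+\cdots+\lambda_l
\end{equation}
provided that $\chara(K)=0$ or $\chara(K)\ge n-\lambda_1$. The inequality $\le$ holds over every field (Proposition~\ref{upper}).

In Theorem~\ref{digits} we treat the shapes (2) and (3) in any characteristic $p>0$. If $n-\lambda_1-1=\sum_ie_ip^i$ is the base $p$ expansion, then
$$\depth R/\ISp_\lambda=1+e_0+\sum_{i\ge1,\ e_i>0}(2e_i-1).$$
So the bound on the characteristic in Theorem~\ref{main} is sharp for all these shapes, and Yanagawa's conjecture holds (Corollary~\ref{CM}). For the other shapes with $\lambda_2\ge2$, we obtain only the upper bound when $0<\chara(K)<n-\lambda_1$.

To prove \eqref{formula}, we adjoin the coefficients of a generic monic polynomial of degree $m$ and resolve $\ISp_\lambda$ by a subcomplex of the relative de Rham complex. We control this complex by extending the Gr\"obner basis argument of Murai, Ohsugi and Yanagawa \cite{MOY} from polynomials to multilinear forms. No Cherednik algebras are used.

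\section{An upper bound for the depth}
Depth is unchanged by field extension, so we assume that $K$ is algebraically closed. For a partition $\nu$ of any integer, set $\nu_{\le j}:=\nu_1+\cdots+\nu_j$, where missing parts are 0. Write $\nu\preceq\lambda$ if $\nu_{\le j}\le\lambda_{\le j}$ for all $j$. Put
$$h:=\lambda_{\le m}-m.$$
By the Auslander--Buchsbaum formula, \eqref{formula} says that $\pd_R R/\ISp_\lambda=h+1$.

The {\it type} of a point $\ba$ is the partition formed by the multiplicities of its distinct coordinates. We use the following result of Haiman and Woo.

\begin{thm}[{\cite[Theorem~1.1]{MOY}}]\label{HW}
$\ISp_\lambda$ is the ideal of all polynomials vanishing at the points of $K^n$ of type $\mu\not\preceq\lambda$. It contains $\ISp_\nu$ for every partition $\nu\preceq\lambda$ of $n$.
\end{thm}

The next proof extends the localization argument of \cite[\S2]{Y}.

\begin{prop}\label{upper}
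Over any field, $\pd_R R/\ISp_\lambda\ge h+1$.
\end{prop}

\begin{proof}
Set $b=\lambda_m$, $e=\lambda_{\le m}-mb$ and $s=\max\{1,m-e\}$. Then
$$\lambda_{\le m}+s=\max\{\lambda_{\le m}+1,\,m(b+1)\}\le n.$$
Take integers $\nu_1\ge\cdots\ge\nu_m$ which differ by at most 1 and have sum $\lambda_{\le m}+s$. They are at least $b+1$, and all equal $b+1$ if $s>1$. Choose disjoint subsets $F_i\subset[n]$ with $\#F_i=\nu_i$. Let $U\subset K^n$ be the open set where two coordinates can be equal only if their indices lie in the same $F_i$. We claim that the type $\mu$ of $\ba\in U$ satisfies $\mu\preceq\lambda$ if and only if $\ba$ is nonconstant on at least $s$ of the $F_i$.

Suppose that $\ba$ is constant on $m-s+1$ of them. If $s=1$, then $\mu_{\le m}>\lambda_{\le m}$. If $s>1$, then $m-s+1=e+1$, and
$$\mu_{\le e+1}\ge(e+1)(b+1)>(e+1)b+e\ge\lambda_{\le e+1}.$$
Otherwise, $\mu$ is dominated by a partition $\nu'$ obtained from $(\nu_1,\ldots,\nu_m,1,\ldots,1)$ by splitting $s$ of the $\nu_i$ into $(\nu_i-1,1)$. We have $\nu'_{\le m}=\lambda_{\le m}$, and the remaining parts of $\nu'$ are 1. So $\nu'_{\le j}\le\lambda_{\le j}$ for $j\ge m$. If $s>1$, the same holds for $j<m$, since $\nu'_1,\ldots,\nu'_m$ differ by at most 1. If $s=1$, it holds because $\nu'_{\le j}\le\nu_{\le j}$, while $\nu_1,\ldots,\nu_{m-1}$ differ by at most 1 and have sum at most $\lambda_{\le m-1}$. This proves the claim.

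Let $P_i=(x_j-x_{j'}\mid j,j'\in F_i)$ and $P=\sum_iP_i$. By the claim and Theorem~\ref{HW}, $\ISp_\lambda$ has the same localization at $P$ as
$$L:=\bigcap_{\substack{I\subset[m]\\ \#I=m-s+1}}\ \sum_{i\in I}P_i.$$
In suitable linear coordinates, the $P_i$ are generated by disjoint groups of variables, $h+s$ variables in all. Then $L$ is the Stanley--Reisner ideal of the complex $\Sigma$ of subsets meeting fewer than $s$ groups. Collapsing each group to a vertex shows that $\Sigma$ is homotopy equivalent to the $(s-2)$-skeleton of an $(m-1)$-simplex. Hence $\widetilde H_{s-2}(\Sigma;K)\ne0$, and Hochster's formula \cite[Theorem~5.5.1]{BH} gives $\pd_R R/L\ge h+1$. The minimal resolution of $R/L$ has entries in $P$, so it stays minimal over $R_P$. Since localization does not increase projective dimension, we are done.
\end{proof}

\section{Multilinear forms and Specht polynomials}
Let $V_r\subset K[t]$ be the space of polynomials of degree less than $r$, and let $\xi_k\in V_r^*$ take the coefficient of $t^k$. For $J\subset[n]$, set $K[x_J]:=K[x_j\mid j\in J]$. We regard an element of $K[x_J]\otimes(V_r^*)^{\otimes N}$ as a multilinear form $\Phi(v_1,\ldots,v_N)$ on $V_r$ with values in $K[x_J]$.

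For a word $\bk=(k_1,\ldots,k_N)$, put $\xi_\bk=\xi_{k_1}\otimes\cdots\otimes\xi_{k_N}$. We declare $\bk'>\bk$ if $k'_s<k_s$ at the {\it last} position $s$ where they differ. The monomials $x^\bb\xi_\bk$ are compared first by their words, and then lexicographically with $x_n>\cdots>x_1$. This is a well-ordering. The Specht polynomial of a standard tableau has leading monomial $\prod_jx_j^{{\rm row}(j)-1}$.

For $\ba\in K^J$ and a finite set $S\subset K$, set
$$\phi_\ba(S):=\#\{\,j\in J\mid a_j\in S\,\}-\lambda_{\le\#S}.$$
A $K$-valued form $\Psi$ is {\it $(\ba,S)$-admissible} if $\Psi(v_1,\ldots,v_N)=0$ whenever fewer than $\phi_\ba(S)$ of the $v_s$ are nonzero somewhere on $S$. These forms make up a vector space. It contains every decomposable tensor having at least $\phi_\ba(S)$ factors which are evaluations at points of $S$.

A {\it frame on $J$} is a pair $(F,f)$, where $F\subset J$ and $f$ is the Specht polynomial of a tableau with entry set $J\setminus F$ and shape $\nu\preceq\lambda$. The empty tableau is allowed. If $f(\ba)\ne0$, then each column contains at most $\#S$ entries $j$ with $a_j\in S$, so the tableau contains at most $\nu_{\le\#S}$ such entries. Thus
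\begin{equation}\label{count}
f(\ba)\ne0\quad\Longrightarrow\quad\#\{\,j\in F\mid a_j\in S\,\}\ge\phi_\ba(S).
\end{equation}
Let $E_J$ be the $K[x_J]$-module generated by the forms
$$f\cdot\prod_{j\in F}v_{\sigma(j)}(x_j)\prod_{s\notin\sigma(F)}\xi_{k_s}(v_s),$$
where $(F,f)$ is a frame on $J$, $\sigma:F\to[N]$ is injective, and the $k_s$ are arbitrary. By \eqref{count}, if $\Theta\in E_J$ then $\Theta(\ba)$ is $(\ba,S)$-admissible for all $\ba$ and $S$.

We say that $\ba\in K^J$ is {\it adapted} to $x^\bb\in K[x_J]$ if there is a standard tableau with entry set $J$, whose shape is the type of $\ba$, in which each $j$ lies in one of the first $b_j+1$ rows. The following lemma is essentially the argument of \cite[\S3]{MOY}.

\begin{lem}\label{adapted}
Let $0\ne f\in K[x_J]$ have leading monomial $x^\bb$, and let $Y\subset K$ satisfy $\#Y>b_j$ for all $j$. Then some $\ba\in Y^J$ is adapted to $x^\bb$ and satisfies $f(\ba)\ne0$.
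\end{lem}

\begin{proof}
Let $f_j$ be the coefficient of $\prod_{i>j}x_i^{b_i}$ in $f$. We choose the $a_j$ in increasing order of $j$ so that $f_j$ does not vanish. After substituting the earlier coordinates, $f_j$ has degree exactly $b_j$ in $x_j$. Take the $b_j+1$ elements of $Y$ that occur most often among the earlier coordinates, breaking ties arbitrarily. One of them is not a root, and we call it $a_j$. The type gains a box in one of the first $b_j+1$ rows, and we put $j$ in that box.
\end{proof}

\begin{lem}\label{key}
Let $\ba\in K^J$ be adapted to $x^\bb$. Assume that $r=m$, or that $\ba$ has at most $r$ distinct coordinates. Let $0\ne\Psi\in(V_r^*)^{\otimes N}$ have leading word $\bk$, and be $(\ba,S)$-admissible for every set $S$ of at most $r$ coordinates of $\ba$. Then some $\Theta\in E_J$ has leading term $x^\bb\xi_\bk$.
\end{lem}

\begin{proof}
Let $\mu$ be the type of $\ba$. Choose distinct $y_1,\ldots,y_r\in K$ such that $y_i$ occurs $\mu_i$ times in $\ba$, and let $L_1,\ldots,L_r\in V_r$ be their Lagrange basis. We successively choose $i_1,\ldots,i_N\in[r]$ such that
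\begin{equation}\label{nonzero}
\Psi(L_{i_1},\ldots,L_{i_s},t^{k_{s+1}},\ldots,t^{k_N})\ne0.
\end{equation}
At each stage, let $e_i$ be the number of times that $i$ has been chosen, and put $w_i=\max\{\mu_i-e_i,\mu_{r+1}\}$. The {\it current shape} is the partition with parts $w_1,\ldots,w_r,\mu_{r+1},\mu_{r+2},\ldots$.

Consider step $s$. Since $\bk$ is the leading word, replacing $t^{k_s}$ by any monic polynomial of degree $k_s$ does not change the previous value of \eqref{nonzero}. Use $\prod(t-y_i)$, taken over $k_s$ indices with the largest $w_i$. This is a linear combination of the other $L_i$, so we can choose $i_s$ among the other indices. Hence, at step $s$, the current shape either stays the same or loses a box in a row numbered at least $k_s+1$.

We claim that the final shape $\nu$ satisfies $\nu\preceq\lambda$. If not, take the least $j$ maximizing $\nu_{\le j}-\lambda_{\le j}$. Then $j<l$ and $\nu_j>\lambda_j\ge\lambda_{j+1}\ge\nu_{j+1}$. So $j(\lambda_j+1)\le j\nu_j\le n$, which gives $j\le m$. Under either hypothesis we get $j\le r$. Since $\nu_j>\nu_{j+1}\ge\mu_{r+1}$, the $j$ largest parts of $\nu$ are the numbers $\mu_i-e_i$ for $i$ in some $I\subset[r]$. For $S=\{y_i\mid i\in I\}$ we obtain $\phi_\ba(S)>\sum_{i\in I}e_i$. But $\sum_{i\in I}e_i$ is the number of $s$ such that $L_{i_s}$ is nonzero somewhere on $S$. This contradicts \eqref{nonzero} for $s=N$.

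Now take the standard tableau of shape $\mu$ given by adaptedness. For each column $D$, form the determinant $\det(\psi_i(x_j))_{1\le i\le\#D,\,j\in D}$, where
$$\psi_i=\begin{cases}t^{i-1}&\text{if the $i$-th box of the column remains in $\nu$,}\\ t^{i-1-k_s}v_s&\text{if it was deleted at step $s$.}\end{cases}$$
Let $\Theta'$ be the product of these determinants and of the $\xi_{k_s}(v_s)$ for the steps $s$ at which nothing was deleted. Laplace expansion along the rows of the first kind shows that $\Theta'\in E_J$.

The value $\Theta'(t^{k_1},\ldots,t^{k_N})$ is the Specht polynomial of the tableau, up to sign. Suppose that $\bk'>\bk$, with last difference at $s$. Then the factor involving $v_s$ vanishes at $(t^{k'_1},\ldots,t^{k'_N})$. Indeed, in a determinant the rows above that of $v_s$ are of the first kind or belong to later steps. They become $1,t,\ldots,t^{i-2}$, and the row of $v_s$ repeats one of them. So $\Theta'$ has leading term $\pm x^{\bb'}\xi_\bk$ with $x^{\bb'}$ dividing $x^\bb$, and a monomial multiple of $\pm\Theta'$ works.
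\end{proof}

\section{A de Rham complex}
In this section and the next, set $N_0:=n-\lambda_1$. Until Theorem~\ref{main}, we assume that $\lambda_2\ge2$, and that $\chara(K)=0$ or $\chara(K)\ge N_0$. Then $m<N_0$, and all positive integers less than $N_0$ are invertible in $K$.

For $0\le r\le m$, let $B_r=K[c_0,\ldots,c_{r-1}]$ be the coordinate ring of the space of monic polynomials
$$g=t^r+\bar g,\qquad \bar g=\sum_{k<r}c_kt^k.$$
Put $A_r=R\otimes B_r$ and $\Omega_r^q=A_r\otimes\bigwedge^qV_r^*$, and write $\dd c_k$ for $\xi_k\in\Omega^1_r$. Then $\Omega_r=\bigoplus_q\Omega^q_r$ is the de Rham algebra of $A_r$ over $R$, with the $R$-linear differential $\dd$. Set $z_j=g(x_j)$. Note that $\dd z_j$ is the form $v\mapsto v(x_j)$.

Let $C_r\subset\Omega_r$ be the ideal generated by the elements
\begin{equation}\label{generators}
f\prod_{j\in F}\zeta_j,\qquad\text{$(F,f)$ a frame on $[n]$},\quad\zeta_j\in\{z_j,\dd z_j\}.
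\end{equation}
It is stable under $\dd$. By \eqref{count}, every $\omega\in C_r$ satisfies
\begin{equation}\label{power}
\omega(\ba)\in(\,g(y),\dd g(y)\mid y\in S\,)^{\phi_\ba(S)}\qquad(\ba\in K^n,\ \#S\le r).
\end{equation}
Here a nonpositive power of an ideal means the unit ideal.

Since $q!$ is invertible for $q\le m$, we regard $\bigwedge^qV_r^*$ as a direct summand of $(V_r^*)^{\otimes q}$. We need two notions.
\begin{itemize}
\item $\Phi\in A_r\otimes(V_r^*)^{\otimes q}$ is {\it admissible} if $\Phi(\ba,g)$ is $(\ba,S)$-admissible for all $\ba\in K^n$, all monic $g$ of degree $r$, and all sets $S$ of roots of $g$.
\item $\Phi\in B_r[x_J]\otimes(V_r^*)^{\otimes q}$ is {\it admissible on $J$} if $\Phi(\ba,g)$ is $(\ba,S)$-admissible whenever all coordinates of $\ba\in K^J$ are roots of $g$, and $S$ is a set of coordinates of $\ba$.
\end{itemize}
Every $\omega\in\Omega^q_r$ satisfying \eqref{power} is admissible.

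List the subsets of $[n]$ as $T_1,T_2,\ldots$ in order of nondecreasing size, and put $z_T=\prod_{j\in T}z_j$.

\begin{lem}\label{strip}
Suppose that $\Phi=\sum_{i'\ge i}z_{T_{i'}}\Phi_{i'}$ is admissible. Put $T=T_i$ and $J=[n]\setminus T$. Regard $\Phi_i$ as a polynomial in the $x_j$ with $j\in T$. Then each of its coefficients is admissible on $J$.
\end{lem}

\begin{proof}
Fix $g$, and let $\ba\in K^J$ consist of roots of $g$. Extend $\ba$ to a point $\ba'\in K^n$ by non-roots. At $(\ba',g)$ we have $z_T\ne0$ and $z_{T_{i'}}=0$ for $i'>i$. Also $\phi_{\ba'}(S)=\phi_\ba(S)$ for every set $S$ of roots. So $\Phi_i(\ba',g)$ is $(\ba,S)$-admissible. These extensions are Zariski dense, and the assertion follows.
\end{proof}

For any $R$-module $M$, set $\tau(M):=\sup\{\,i\mid\Tor_i^R(M,K)\ne0\,\}$, where $K=R/(x_1,\ldots,x_n)$.

\begin{prop}\label{terms}
We have $\tau(C_r^q)\le h+q$ for $0\le q\le r\le m$.
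\end{prop}

\begin{proof}
Since $C_0=R$, we assume that $r\ge1$, and drop the subscript $r$. The ring $\bar A_J=B[x_J]/(z_j\mid j\in J)$ is $B$-free on the monomials $x^\bb$ with all $b_j<r$. It becomes \'etale over $B$ after inverting the discriminant of $g$, so it is reduced. Let $\cN_J\subset\bar A_J\otimes(V^*)^{\otimes q}$ be the module of classes of forms admissible on $J$.

\medskip
\noindent{\bf Step 1.} {\it $\cN_J$ has a $B$-basis consisting of classes of elements of $E_J$.}

Write $0\ne\Phi\in\cN_J$ in the above monomial basis, and let $x^\bb\xi_\bk$ be its leading monomial. Choose $g$ with $r$ distinct roots at which the leading coefficient, an element of $B$, is nonzero. Apply Lemma~\ref{adapted} to the coefficient of $\xi_\bk$ at $g$, with $Y$ the set of roots, and then apply Lemma~\ref{key} to $\Phi(\ba,g)$. We obtain $\Theta\in E_J$ with leading term $x^\bb\xi_\bk$. Reduction modulo the $z_j$ does not change this term. Choosing one such $\Theta$ for each leading monomial of $\cN_J$ gives a basis.

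\medskip
\noindent{\bf Step 2.} {\it The Koszul homology $H_i(x_J;\cN_J)$ vanishes for $i>h+q$.}

We may assume that $\cN_J\ne0$. Let $Z$ be the set of points $(\ba,g)$ of $\bar A_J$ at which some element of $\cN_J$ is nonzero. As $\bar A_J$ is reduced, the support of $\cN_J$ is the closure of $Z$. Let $w\le r$ be the least number of distinct coordinates of $\ba$, for $(\ba,g)\in Z$. Admissibility at such a point, with $S$ the set of all its coordinates, gives $\#J-\lambda_{\le w}\le q$.

On $Z$, the monic polynomials $g$ and $\prod_{j\in J}(t-a_j)$ have a common factor of degree $w$. This is a closed condition. So $t^w$ divides $g$ at each point of the support with $\ba=0$. In other words, $c_0,\ldots,c_{w-1}$ lie in the radical of $(x_J)+\operatorname{Ann}\cN_J$. They form an $\cN_J$-regular sequence by Step~1, so $(x_J)$ has grade at least $w$ on $\cN_J$. By \cite[Theorem~1.6.17]{BH}, $H_i(x_J;\cN_J)=0$ for $i>\#J-w$. Finally,
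$$\#J-w\le\lambda_{\le w}-w+q\le h+q.$$

\noindent{\bf Step 3.} Let $\cM\subset A\otimes(V^*)^{\otimes q}$ be the module of admissible forms. Filter $A$ by the ideals $\mathfrak a_i=(z_{T_{i'}}\mid i'\ge i)$. Since $A$ is free over the polynomial ring $B[z_1,\ldots,z_n]$, multiplication by $z_T$ gives
$$K[x_T]\otimes\bar A_J\cong\mathfrak a_i/\mathfrak a_{i+1}\qquad(T=T_i,\ J=[n]\setminus T).$$
The corresponding quotient for the induced filtration of $\cM$ is contained in $K[x_T]\otimes\cN_J$ by Lemma~\ref{strip}. Equality holds by Step~1, because $z_TE_J\subset\cM$. Hence $\tau(\cM)\le h+q$ by Step~2.

The filtration also shows that the $z_TE_J$ generate $\cM$ over $A$. So the projection to $\Omega^q$ maps $\cM$ into $C^q$. As $C^q\subset\cM$, the module $C^q$ is a direct summand of $\cM$.
\end{proof}

\section{The depth formula}
Grade $\Omega_r$ by {\it order}, where $R$ has order 0 and each $c_k$ and $\dd c_k$ has order 1. Subscripts $N$ and ${\le}N$ will refer to this grading. Let $\iota$ be the $A_r$-linear antiderivation with $\iota(\dd c_k)=c_k$. Then $\dd\iota+\iota\dd$ is multiplication by $N$ in order $N$.

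Define $\oC_r\subset\Omega_r$ as in \eqref{generators}, but with $\bar z_j=\bar g(x_j)$ in place of $z_j$. Let $D_r\subset\Omega_r$ consist of those $\omega$ with
$$\omega(\ba)\in\fq_S^{\phi_\ba(S)}\quad(\ba\in K^n,\ \#S\le r),\qquad\text{where }\fq_S=(\,\bar g(y),\dd\bar g(y)\mid y\in S\,).$$
Both ideals are homogeneous and stable under $\dd$ and $\iota$, and $\oC_r\subset D_r$ by \eqref{count}. Taking the component of order $N$ gives inclusions
\begin{equation}\label{sandwich}
(\oC_r)_N\subset(C_r)_{\le N}/(C_r)_{\le N-1}\subset(D_r)_N.
\end{equation}
For the first, replace $\bar z_j$ by $z_j$ in the generators. For the second, translate $g$ by a monic polynomial of degree $r$ vanishing on $S$. This carries the ideal in \eqref{power} to $\fq_S^{\phi_\ba(S)}$ and does not change top components.

For $r<m$, let $\rho,\pi:\Omega_{r+1}\to\Omega_r$ be the maps which kill $\dd c_r$ and send $c_r$ to 1 and to 0, respectively. Then
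$$\rho(\oC_{r+1})=C_r,\qquad\pi(\oC_{r+1})=\oC_r,\qquad\pi(D_{r+1})\subset D_r,$$
and the elements of $\rho(D_{r+1})$ satisfy \eqref{power}. If $\omega$ is homogeneous of order $N$, then $\pi(\omega)$ is the order $N$ component of $\rho(\omega)$. Moreover, $\rho(\omega)=0$ if and only if $\omega=\dd c_r\wedge\beta$ for some $\beta$. We always have
\begin{equation}\label{recover}
\rho\iota(\dd c_r\wedge\beta)=\rho(\beta).
\end{equation}
In the next two lemmas, $r<m$ and $\hat z_j:=\sum_{k\le r}c_kx_j^k$. This is the element $\bar z_j$ of $\Omega_{r+1}$.

\begin{lem}\label{three types}
Let $\Phi\in K[x_J][c_0,\ldots,c_r]\otimes(V_r^*)^{\otimes q}$ be homogeneous of degree $P$ in $c_0,\ldots,c_r$. Suppose that $\Phi|_{c_r=1}$ is admissible on $J$. Then $\Phi$ is a sum of forms of degree $P$ of the following kinds:
\begin{itemize}
\item[(a)] multiples of elements of $E_J$;
\item[(b)] multiples of $\hat z_j$ with $j\in J$;
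\item[(c)] only if $P=0$, multiples of $\Delta(x_D)$ with $D\subset J$ and $\#D=r+1$.
\end{itemize}
\end{lem}

\begin{proof}
Compare the monomials $c^\be x^\bb\xi_\bk$ first by $c^\be$, lexicographically with $c_0>c_1>\cdots$, and then as before. The forms (a)--(c) satisfy the hypothesis. So it suffices to find one of them with the same leading monomial $c^\be x^\bb\xi_\bk$ as $\Phi$.

Apply Lemma~\ref{adapted} to the coefficient of $c^\be\xi_\bk$, with $Y=K$. Let $w$ be the number of distinct coordinates of the resulting point $\ba$. Let $k$ be the least index with $e_k>0$, or $k=r$ if $P=0$.

Suppose that $k<w$. Let $D$ consist of the top $k+1$ entries of the first column of the tableau given by adaptedness. The leading monomial of $\Delta(x_D)$ divides $x^\bb$. If $P=0$, we use (c). If $P>0$, the determinant with columns $(1,x_j,\ldots,x_j^{k-1},\hat z_j)$, $j\in D$, equals $\pm\Delta(x_D)c_k$ plus terms in $c_{k+1},\ldots,c_r$. A monomial multiple of it is a sum of forms (b) with the required leading monomial.

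Suppose that $k\ge w$. The variables $c_0,\ldots,c_{k-1}$ do not occur in $\Phi$. For any values of $c_k,\ldots,c_{r-1}$, we can choose them so that $g$ vanishes at all coordinates of $\ba$. Hence the coefficient of $c^\be$ in $\Phi(\ba)$ is $(\ba,S)$-admissible for every set $S$ of coordinates of $\ba$. As $w\le r$, Lemma~\ref{key} gives a form (a).
\end{proof}

\begin{lem}\label{lift}
Let $N\ge N_0$, and let $\gamma\in(\Omega_r^q)_{\le N-1}$ be admissible. Let $\hat\gamma\in(\Omega^q_{r+1})_{N-1}$ be its homogenization with respect to $c_r$. Then $\dd c_r\wedge\hat\gamma\in\oC_{r+1}$.
\end{lem}

\begin{proof}
Call $\gamma$ (or $\hat\gamma$) {\it good} if the conclusion holds. Good forms lie in $C_r$ by \eqref{recover}, so they are admissible. Put $P=N-1-q$. We show by induction on $i$ that, after subtracting good forms, we can write
$$\hat\gamma=\sum_{i'\ge i}\hat z_{T_{i'}}\gamma_{i'},$$
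where $\gamma_{i'}$ has degree $P-\#T_{i'}$ in $c_0,\ldots,c_r$ and does not involve $\dd c_r$. This is clear for $i=1$, and for large $i$ the sum is empty.

Put $T=T_i$ and $J=[n]\setminus T$. By Lemma~\ref{strip}, we can apply Lemma~\ref{three types} to the coefficients of $\gamma_i$, and project the result to $\bigwedge^qV_r^*$. Now multiply by $\hat z_T$. The terms (b) are absorbed in later summands. The terms (a) are good, since $\dd z_j\equiv\dd\hat z_j$ modulo $\dd c_r$.

Terms (c) occur only if $\#T=P$. The $\dd\hat z_j$ with $j\in D$ are obtained from $\dd c_0,\ldots,\dd c_r$ by a matrix of determinant $\pm\Delta(x_D)$. By Jacobi's formula for the minors of an inverse matrix, $\Delta(x_D)\bigwedge^{q+1}V_{r+1}^*$ lies in the $R$-span of the products of $q+1$ of these $\dd\hat z_j$. So $\dd c_r$ times our term is a combination of products $\prod_{j\in F}\zeta_j$, with $\zeta_j\in\{\hat z_j,\dd\hat z_j\}$ and $\#F=P+q+1=N$. Since $n-N\le\lambda_1$, the pair $(F,1)$ is a frame, given by a tableau with at most one row. Hence these terms are good too.
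\end{proof}

\begin{prop}\label{graded}
If $N\ge N_0$ or $r=m$, the inclusions in \eqref{sandwich} are equalities.
\end{prop}

\begin{proof}
First let $N\ge N_0$, and use induction on $r$. The case $r=0$ is trivial. Take $\omega\in(D_{r+1})_N$. By induction, after subtracting an element of $\oC_{r+1}$, we may assume that $\pi(\omega)=0$. Then $\gamma=\rho(\omega)$ is admissible of order less than $N$. By Lemma~\ref{lift} and \eqref{recover}, the element $\eta=\iota(\dd c_r\wedge\hat\gamma)$ lies in $\oC_{r+1}$, and $\rho(\eta)=\gamma$. So $\omega-\eta=\dd c_r\wedge\beta$ with $\beta$ free of $\dd c_r$. The form $\rho(\beta)=\rho\iota(\omega-\eta)$ is admissible, and its homogenization is $\beta$. Lemma~\ref{lift} now gives $\omega-\eta\in\oC_{r+1}$.

Next let $r=m$ and $N<N_0$, and take $\omega\in(D_m^q)_N$. We identify $(\Omega_m^q)_N$ with $R\otimes\Sym^{N-q}V_m^*\otimes\bigwedge^qV_m^*$. As $N!$ is invertible, symmetrization and antisymmetrization lift $\omega$ to a form $\Phi\in R\otimes(V_m^*)^{\otimes N}$. By the definition of $D_m$, the form $\Phi(\ba)$ is $(\ba,S)$-admissible whenever $\#S\le m$. If $\Phi\ne0$, Lemmas~\ref{adapted} and \ref{key} give an element of $E_{[n]}$ with the same leading monomial. Subtracting and repeating, we get $\Phi\in E_{[n]}$. Since $E_{[n]}$ projects into $\oC_m$, we have $\omega\in\oC_m$.
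\end{proof}

\begin{lem}\label{truncation}
We have $\tau((C_r^q)_{\le N})\le h+q$ for $0\le r\le m$, all $q$, and $N\ge N_0-1$.
\end{lem}

\begin{proof}
For $r<m$ and $N\ge N_0$, we claim that the sequence
$$0\too(C_r^{q-1})_{\le N-1}\too(\oC_{r+1}^q)_N\stackrel{\rho}{\too}(C_r^q)_{\le N}\too0$$
is exact, where the first map is $\gamma\mapsto\dd c_r\wedge\hat\gamma$. This map is well defined by Lemma~\ref{lift}, and it is injective. Its image is the kernel of $\rho$ by \eqref{recover}. For surjectivity, take $\gamma\in(C_r^q)_{\le N}$. By Proposition~\ref{graded}, its order $N$ component is $\pi(\eta)$ for some $\eta\in(\oC^q_{r+1})_N$. Then $\gamma-\rho(\eta)$ has order less than $N$, so it lies in the image by Lemma~\ref{lift} and \eqref{recover}.

We now use induction on $r$, starting from $C_0=R$. By the sequence, $\tau((\oC_{r+1}^q)_{N'})\le h+q$ for all $N'\ge N_0$. By Proposition~\ref{graded}, the modules $(\oC_{r+1}^q)_{N'}$ with $N'>N$ are the quotients of an exhaustive increasing filtration of $C_{r+1}^q/(C_{r+1}^q)_{\le N}$. So this module has $\tau\le h+q$. The assertion for $r+1$ follows from Proposition~\ref{terms}.
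\end{proof}

\begin{thm}\label{main}
Let $\lambda=(\lambda_1,\ldots,\lambda_l)$ be any partition of $n$ with $l\ge2$, and let $m$ be the largest $j<l$ with $j(\lambda_j+1)\le n$. If $\chara(K)=0$ or $\chara(K)\ge n-\lambda_1$, then
$$\pd_R R/\ISp_\lambda=1+\sum_{i=1}^m(\lambda_i-1),\qquad\depth R/\ISp_\lambda=m-1+\sum_{i=m+1}^l\lambda_i.$$
\end{thm}

\begin{proof}
If $\lambda_2=1$, then $h+1=\lambda_1$, and $R/\ISp_\lambda$ is Cohen--Macaulay by \cite[Theorem~1.1]{WY}. So assume that $\lambda_2\ge2$, and filter the complex $G=(C_m)_{\le N_0-1}$ by order. By Proposition~\ref{graded}, the quotients are the complexes $(\oC_m)_N$ with $0\le N<N_0$. For $N>0$ they are acyclic, because $\dd\iota+\iota\dd=N$ is invertible. For $N=0$ we get $\ISp_\lambda$ in degree 0, by Theorem~\ref{HW}. Thus
$$0\too\ISp_\lambda\too G^0\too G^1\too\cdots\too G^m\too0$$
is exact. Lemma~\ref{truncation} gives $\tau(G^q)\le h+q$. Splitting the sequence into short exact sequences, we obtain $\pd_R\ISp_\lambda=\tau(\ISp_\lambda)\le h$. The opposite inequality is Proposition~\ref{upper}.
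\end{proof}

\begin{ex}
Let $K$ be as in the theorem. For $\lambda=(4,3,3,3,3,1)$ we have $m=4$, so $R/\ISp_\lambda$ has dimension 13 and depth 7. For the $k$-equals arrangement we have $m=\lfloor n/k\rfloor$, so its coordinate ring has projective dimension $(k-2)\lfloor n/k\rfloor+1$.
\end{ex}

\section{The shapes $(n-d,d)$ and $(a,a,1)$ in positive characteristic}
In this section, $\chara(K)=p>0$, and $\lambda$ is $(n-d,d)$ or $(d-1,d-1,1)$. In both cases, $d=n-\lambda_1=\dim R/\ISp_\lambda$ and $2d\le n+1$. For an integer $e\ge0$ with base $p$ expansion $\sum_ie_ip^i$, set
\begin{equation}\label{kappa}
\kappa_p(e):=e_0+\sum_{i\ge1}\max\{2e_i-1,0\}.
\end{equation}

\begin{thm}\label{digits}
We have $\depth R/\ISp_\lambda=1+\kappa_p(d-1)$.
\end{thm}

As in \cite{Y,MW}, we compare $\ISp_\lambda$ with the ideals generated by all squarefree monomials of a given degree. Let $u$ be a new variable, and now set $z_i=x_i-u$. For $j\le d$, let $\fJ_j\subset R[u]$ be generated by the products of $j$ distinct $z_i$, and put $M_j=R[u]/\fJ_j$. For $j\le0$ this means $M_j=0$. For $j\ge1$, the ring $M_j$ is a polynomial ring in $u$ over the Stanley--Reisner ring of the $(j-2)$-skeleton of a simplex, and it is finite over $R$. Hence it is reduced, and it is a Cohen--Macaulay $R$-module of dimension $j$.

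For $1\le e\le d$, let $Q_e\subset R$ be the ideal of the points having $n-e+1$ equal coordinates. For $e\le0$, put $Q_e=R$. By Theorem~\ref{HW}, we have $Q_d=\ISp_\lambda$, and $Q_e=\ISp_{(n-e,e)}$ for $1\le e<d$.

\begin{lem}\label{leading}
The coefficients of $u^i$ in the elements of $\fJ_j$ of $u$-degree at most $i$ form the ideal $Q_{j-i}$.
\end{lem}

\begin{proof}
This is clear if $i\ge j$, so let $i<j$. At a point where $n-j+i+1$ coordinates equal $y$, every element of $\fJ_j$ becomes divisible by $(u-y)^{i+1}$. So an element of $u$-degree at most $i$ becomes zero. This gives one inclusion.

For $i=0$, the converse holds because $\fJ_j$ is radical and $Q_j$ vanishes on its zero set. For $i\ge1$, the ideal $Q_{j-i}$ is generated by products of $j-i$ differences $z_k-z_{k'}$ on disjoint pairs. Since $2(j-i)+i\le n$, we can multiply such a product by $i$ unused $z_k$ to obtain an element of $\fJ_j$.
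\end{proof}

Let $\Gamma=\bigoplus_{w\ge0}K\partial^{(w)}$ be the graded algebra of Hasse derivatives, where $\partial^{(w)}u^i=\binom iwu^{i-w}$. Then $K[u]$ is the graded dual of $\Gamma$. It is well known that $\Gamma\cong\bigotimes_{i\ge0}K[\partial_i]/(\partial_i^p)$ with $\partial_i=\partial^{(p^i)}$. So the minimal graded free resolution $P_\bullet$ of $K$ over $\Gamma$ is a tensor product of periodic resolutions. Its basis elements have homological degree $q$ and internal degree $w$ given by
\begin{equation}\label{degrees}
q=\sum_{i\ge0}(\epsilon_i+2s_i),\qquad w=\sum_{i\ge0}(\epsilon_i+ps_i)p^i\qquad(\epsilon_i\in\{0,1\},\ s_i\ge0).
\end{equation}
The Leibniz rule gives $\partial^{(w)}\fJ_j\subset\fJ_{j-w}$. Hence $M=\bigoplus_{j\le d}M_j$ is a graded $\Gamma$-module, with $M_j$ in degree $-j$. Let $X$ be the degree $-d$ part of $\Hom_\Gamma(P_\bullet,M)$. It is a bounded complex of finitely generated $R$-modules, and $X^q$ has one summand $M_{d-w}$ for each basis element \eqref{degrees} with $w<d$. Since $P_\bullet$ is minimal, the differential maps a summand $M_j$ into summands $M_{j'}$ with $j'<j$.

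\begin{lem}\label{resolution}
We have $H^0(X)\cong R/\ISp_\lambda$, and $H^q(X)=0$ for $q>0$.
\end{lem}

\begin{proof}
For $1\le e\le d$, the elements of $M_j$ having a representative of $u$-degree at most $j-e$ form, as $j$ varies, a $\Gamma$-submodule of $M$. These submodules give a finite filtration of $M$. By Lemma~\ref{leading}, its $e$-th quotient agrees in degrees $\ge-d$ with $(R/Q_e)\otimes K[u]$, where $u^i$ has degree $-e-i$. The complex $\Hom_\Gamma(P_\bullet,K[u])$ is a shift of the graded dual of $P_\bullet$. Its only cohomology is $K$, in cohomological degree 0 and internal degree $-e$. So the $e$-th quotient of $X$ is acyclic for $e<d$, and it resolves $R/Q_d$ for $e=d$.
\end{proof}

\noindent{\it Proof of Theorem~\ref{digits}.}
Let $\delta$ be the minimum of $q+j$ over the summands $M_j$ of the $X^q$. Since $\depth X^q\ge\delta-q$, Lemma~\ref{resolution} gives $\depth R/\ISp_\lambda\ge\delta$.

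Choose $q,j$ attaining the minimum, and let $\fp\subset R$ be a minimal prime of $M_j$. Then $(M_{j'})_\fp$ is zero for $j'<j$, and is Cohen--Macaulay of dimension $j'-j$ for $j'\ge j$. So the summands $(M_j)_\fp$ form a subcomplex $X'\subset X_\fp$ with zero differential and terms of finite length. The term of $X_\fp/X'$ in degree $q'$ has depth at least $\delta-q'-j=q-q'$. Hence the local hypercohomology $H^i_\fp(X_\fp/X')$ vanishes for $i<q$. It follows that the nonzero module $H^q_\fp(X')=X'^q$ embeds in $H^q_\fp((R/\ISp_\lambda)_\fp)$. Therefore
$$\depth R/\ISp_\lambda\le\depth(R/\ISp_\lambda)_\fp+\dim R/\fp\le q+j=\delta.$$

It remains to compute $\delta$. Given \eqref{degrees} with $w\le d-1$, put $e_0=d-1-w+\epsilon_0$, and $e_i=\epsilon_i+s_{i-1}$ for $i\ge1$. Then $d-1=\sum_ie_ip^i$ and
$$q+(d-w)-1=e_0+\sum_{i\ge1}(\epsilon_i+2s_{i-1}).$$
For fixed $e_i$, the minimum of the right side is the right side of \eqref{kappa}. So $\delta-1$ is the minimum of that expression over all representations $d-1=\sum_ie_ip^i$ with integers $e_i\ge0$. If some $e_i\ge p$, replace $(e_i,e_{i+1})$ by $(e_i-p,e_{i+1}+1)$. The $i$-th term drops by at least $p\ge2$, and the next term grows by at most 2. Hence the base $p$ expansion attains the minimum.
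\qed

\begin{cor}\label{CM}
Let $K$ be any field, and $\lambda\ne(n)$ any partition of $n$. Then $R/\ISp_\lambda$ is Cohen--Macaulay if and only if one of the following holds.
\begin{itemize}
\item[(i)] $\lambda=(n-d,1,\ldots,1)$.
\item[(ii)] $\lambda$ is $(n-d,d)$ or $(a,a,1)$, and $\chara(K)=0$ or $\chara(K)\ge n-\lambda_1$.
\end{itemize}
\end{cor}

\begin{proof}
Case (i) is \cite[Theorem~1.1]{WY}, so let $\lambda_2\ge2$. If the ring is Cohen--Macaulay, Proposition~\ref{upper} gives $h+1\le\lambda_1$, that is, $m=1$. This holds exactly when $l=2$ or $2(\lambda_2+1)>n$, that is, for the shapes in (ii). For them, Theorem~\ref{main} settles characteristic 0. In characteristic $p>0$ we use Theorem~\ref{digits}, noting that $\kappa_p(e)=e$ if and only if $e<p$.
\end{proof}

\begin{ex}
In characteristic 2, $\kappa_2(e)$ is the number of ones in the binary expansion of $e$. For $(3,3)$ we get depth 2, in agreement with the Betti diagram in \cite[\S5]{Y}. In any characteristic $p$, if $d=p^i+1$, then $R/\ISp_{(n-d,d)}$ has dimension $p^i+1$ but depth 2.
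\end{ex}

The following part of Problem~\ref{problem} remains open.

\begin{prob}
Determine $\depth R/\ISp_\lambda$ when $0<\chara(K)<n-\lambda_1$ and $\lambda$ is not one of the shapes (1)--(3).
\end{prob}

\begin{thebibliography}{MOY}
\bibitem[BGS]{BGS} C. Berkesch Zamaere, S. Griffeth and S. V Sam, Jack polynomials as fractional quantum Hall states and the Betti numbers of the $(k+1)$-equals ideal, Comm. Math. Phys. 330 (2014), 415--434.
\bibitem[BNS]{BNS} C. Bowman, E. Norton and J. Simental, Characteristic-free bases and BGG resolutions of unitary simple modules for quiver Hecke and Cherednik algebras, arXiv:1803.08736.
\bibitem[BH]{BH} W. Bruns and J. Herzog, Cohen--Macaulay rings, revised edition, Cambridge University Press, 1998.
\bibitem[EGL]{EGL} P. Etingof, E. Gorsky and I. Losev, Representations of rational Cherednik algebras with minimal support and torus knots, Adv. Math. 277 (2015), 124--180.
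\bibitem[MW]{MW} C. McDaniel and J. Watanabe, Principal radical systems, Lefschetz properties and perfection of Specht ideals of two-rowed partitions, arXiv:2103.00759.
\bibitem[MOY]{MOY} S. Murai, H. Ohsugi and K. Yanagawa, A note on the reducedness and Gr\"obner bases of Specht ideals, Comm. Algebra 50 (2022), 5430--5434.
\bibitem[WY]{WY} J. Watanabe and K. Yanagawa, Vandermonde determinantal ideals, Math. Scand. 125 (2019), 179--184.
\bibitem[Y]{Y} K. Yanagawa, When is a Specht ideal Cohen--Macaulay?, J. Commut. Algebra 13 (2021), 589--608.
\end{thebibliography}

\end{document}
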